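\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tI}{\widetilde{I}_1}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\ind}{{\rm ind}\,}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\defi}{\par\medskip{\bf Definition:} }

\begin{document}

\begin{center}{\bf Locally algebraic automorphisms of trees: arbitrary coefficients,\\ and the exact range of the Hecke correspondence}\end{center}
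\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grosse-Kl\"onne identified a category of ${\rm PGL}_2(F)$-equivariant coefficient systems of level $e$ on the Bruhat-Tits tree, over an Artinian local ring of residue characteristic $p$, with a category of representations of a group of locally algebraic tree automorphisms. We prove such an equivalence for any group acting on a tree, over any ring, and without conditions on the center.

For ${\rm GL}_2(F)$ we then decide, for every $F$, every level and every central character $\zeta$, whether the irreducible mod $p$ representations of the enlarged group correspond bijectively to simple pro-$p$-Iwahori Hecke modules. They do if and only if $F={\mathbb Q}_p$, or $e=1$ and the residue field has $p$ or $4$ elements, or $e=1$, the residue field has $9$ elements and $\zeta(-1)=1$. No admissibility hypothesis is needed. This extends and corrects a bijection which had been asserted at level one for all $F$.

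{\it AMS 2020} Mathematics subject classification: 22E50, 20E08, 20C08
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $\Fq$ of characteristic $p$. Schneider and Stuhler \cite{SS} study a smooth complex representation of a reductive group over $F$ through its invariants under open subgroups $U^{(e)}_\tau$ attached to the facets $\tau$ of the building. These invariants form a coefficient system, whose homology gives back the representation if the latter is generated by them. The method averages over pro-$p$-groups and breaks down when $p$ is not invertible. A substitute for ${\rm GL}_2(\Qp)$ at level one is given in \cite{GK0}, and Kohlhaase \cite{Ko} describes pro-$p$-Iwahori Hecke modules by coefficient systems over quasi-Frobenius rings.

For ${\rm GL}_2(F)$ with general $F$, Grosse-Kl\"onne \cite{GK} defines a category ${\mathfrak C}^{(e)}(\Lambda)$ of coefficient systems on the tree $X$ and asks what it describes for an arbitrary ring $\Lambda$. His first main theorem gives an answer if $\Lambda$ is Artinian local of residue characteristic $p$ and the center acts trivially. One obtains representations of the group $\widehat G^{(e)}$ of those automorphisms of $X$ which, on each ball of radius $e+\frac12$ around an edge, are induced by ${\rm PGL}_2(F)$. His second main theorem asserts a bijection between the admissible irreducible mod $p$ representations of $\widehat G^{(1)}$ and the simple pro-$p$-Iwahori Hecke modules with trivial central character. In this paper we remove the hypotheses of the first theorem and find the exact range of the second.

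Let $G$ be any group acting on a tree $X$. Let $(U_\tau)$ be an equivariant family of subgroups, indexed by the simplices, such that $U_\eta$ fixes $x$ and contains $U_x$ whenever $x$ is a vertex of the edge $\eta$. We construct a group $\tG$, with a homomorphism $G\to\tG$ and subgroups $\tU_\tau$. Let ${\mathfrak D}(\Lambda)$ be the category of $G$-equivariant coefficient systems with $\cF(x)=\cF(x)^{U_x}$ and $\cF(\eta)=\cF(x)^{U_\eta}$. Let ${\mathfrak C}(\Lambda)$ be the subcategory where $\cF(x)$ is the sum of the $\cF(\eta)$. Our first result is Theorem \ref{main1}:\medskip

{\bf Theorem:} {\it For every ring $\Lambda$, the functor $H_0(X,\cdot)$ is an equivalence from ${\mathfrak D}(\Lambda)$ to the category of $\Lambda[\tG]$-modules generated by their $\tU_x$-invariants, $x$ running through the vertices. It restricts to an equivalence from ${\mathfrak C}(\Lambda)$ to the category of $\Lambda[\tG]$-modules generated by their $\tU_\eta$-invariants, $\eta$ running through the edges.}\medskip

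This applies to all reductive groups of semisimple $F$-rank one. For $G={\rm GL}_2(F)$ and level $e$, the group $\tG=\tG^{(e)}$ is a central extension of $\widehat G^{(e)}$, and the theorem describes all of ${\mathfrak C}^{(e)}(\Lambda)$. Like \cite[Lemma 3.4]{GK}, the proof uses automorphisms which are trivial on a half tree. This device goes back to Tits \cite{Ti}; see also \cite{BEW}. We apply it inside an arbitrary representation, which avoids the fixed vectors of pro-$p$-groups needed in \cite{GK}.

Now let $G={\rm GL}_2(F)$, let $k$ be an algebraically closed field of characteristic $p$, and fix a smooth central character $\zeta$ over $k$. The pro-$p$-Iwahori subgroup $I_1$ has an analog $\tI$ in $\tG^{(e)}$, and the Hecke algebra $\cH=k[I_1\backslash G/I_1]$ acts on $\tI$-invariants. Our second result is Theorem \ref{main2}:\medskip

{\bf Theorem:} {\it For smooth representations of $\tG^{(e)}$ and $\cH$-modules with central character $\zeta$, taken up to isomorphism, the following are equivalent.

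(i) $V\mapsto V^{\tI}$ is a bijection from irreducible representations to simple modules.

(ii) It is a bijection from admissible irreducible representations to simple modules.

(iii) There are only finitely many admissible irreducible supersingular representations.

(iv) $F=\Qp$; or $e=1$ and $q\in\{p,4\}$; or $e=1$, $q=9$ and $\zeta(-1)=1$.}\medskip

For $e=1$ and $\zeta=1$, statement (ii) is \cite[Corollary 4.6]{GK}. That corollary is therefore true for $q\in\{p,4,9\}$, even without admissibility, and {\it false for all other $q$}. We locate the gap at the end of Section \ref{sechecke}. What remains true at level one for every $F$ is that each simple module is the module of invariants of exactly one irreducible representation (Propositions \ref{ordinary} and \ref{levelone}).

The families which we construct when (iv) fails are modelled on work concerning $G$ itself. We use the injective envelopes of Pa\v{s}k\=unas and Breuil--Pa\v{s}k\=unas \cite{Pa,BP}, and cycles of weights as in Sheth \cite{Sh}. Indeed, for $p>3$ and $q\ne p$, a counterexample at level one already results from inserting Sheth's cyclic diagrams into the first theorem of \cite{GK}. For $q=p$, diagrams of level two were recently used by Le--Singh \cite{LS} ($p\ge7$) and Huang \cite{Hu} ($p\ge5$) to construct non-admissible irreducible $G$-representations, following \cite{GLS}. The sharp statement above requires in addition all small primes and non-generic weights, as well as control of the level. We do not classify the irreducible representations when (iv) fails, and we make no claim in higher rank.

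\section{Coefficient systems}

Let $X$ be a tree with at least one edge, let $G$ be a group acting on $X$, and let $\Lambda$ be a ring. The action need not be faithful and may invert edges. A simplex is a vertex or an edge, and an edge is viewed as the set of its two vertices.

\defi A {\it level structure} is a family of subgroups $U_\tau\subset G$, indexed by the simplices, such that $gU_\tau g^{-1}=U_{g\tau}$ for all $g\in G$, and such that $U_\eta$ fixes $x$ and contains $U_x$ for every edge $\eta$ and every $x\in\eta$.\medskip

The groups of \cite[I.2]{SS} are an example if $G$ is reductive of semisimple $F$-rank one. We fix a level structure.

A $G$-equivariant coefficient system $\cF$ consists of $\Lambda$-modules $\cF(\tau)$, transition maps $r^\eta_x:\cF(\eta)\to\cF(x)$ for $x\in\eta$, and an action of $G$ by linear maps $\cF(\tau)\to\cF(g\tau)$ commuting with the transition maps. We let $H_0(X,\cF)$ be the quotient of the module of $0$-chains $\bigoplus_x\cF(x)$ by all $r^\eta_x(a)-r^\eta_y(a)$, where $\eta=\{x,y\}$ and $a\in\cF(\eta)$. (In \cite{GK} the two terms are added. Changing signs at every second vertex shows that this only twists $H_0$ by a character of order at most two.)

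\defi ${\mathfrak D}(\Lambda)$ is the category of $G$-equivariant coefficient systems $\cF$ such that $U_x$ acts trivially on $\cF(x)$ and $r^\eta_x$ is an isomorphism onto $\cF(x)^{U_\eta}$, for all $x\in\eta$. Its full subcategory ${\mathfrak C}(\Lambda)$ is defined by the conditions $\cF(x)=\sum_{\eta\ni x}{\rm im}(r^\eta_x)$.

\begin{lem}\label{inj} For $\cF\in{\mathfrak D}(\Lambda)$ the maps $\cF(x)\to H_0(X,\cF)$ are injective.\end{lem}

\pf (Cf. \cite[Lemma 2.1]{GK}.) The boundary of a non-zero $1$-chain is non-zero at each leaf of the finite subtree spanned by its support, hence at two or more vertices.\epf

\section{Groups of locally algebraic automorphisms}

\defi Let $\tG$ be the set of all families $g=(g_xU_x)_x\in\prod_xG/U_x$ such that $g_xU_\eta=g_yU_\eta$ for every edge $\eta=\{x,y\}$. We write $g_\eta U_\eta$ for this coset, and put $\tU_\tau=\{g\in\tG\,|\,g_\tau\in U_\tau\}$.\medskip

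For $g\in\tG$ put $gx=g_xx$. If $y$ is adjacent to $x$ then $gy=g_xy$. So $g$ maps the neighbours of $x$ bijectively to those of $gx$, and as $X$ is a tree, $g$ induces an automorphism of $X$. Because $U_{hx}h_x=h_xU_x$, and likewise for edges, the rules
$$(gh)_x=g_{hx}h_x,\qquad (g^{-1})_{gx}=g_x^{-1}$$
are well defined and make $\tG$ a group acting on $X$. Constant families give a homomorphism $G\to\tG$, which we omit from the notation. The $\tU_\tau$ are subgroups, and for $g\in\tG$ and $x\in\eta$ the definitions give
\begin{gather}g\tU_\tau g^{-1}=\tU_{g\tau},\qquad g\in g_\tau\tU_\tau,\qquad \tU_\eta=U_\eta\tU_x.\label{basic}\end{gather}

For $\cF\in{\mathfrak D}(\Lambda)$ let $g\in\tG$ act on $\cF(\tau)$ as $g_\tau$ does. Then $\cF$ is $\tG$-equivariant, functorially in $\cF$, and $\tU_\tau$ acts trivially on $\cF(\tau)$. In particular $H_0(X,\cF)$ is a $\Lambda[\tG]$-module. Conversely, for a $\Lambda[\tG]$-module $V$ put $\cF_V(\tau)=V^{\tU_\tau}$, with inclusions as transition maps. By (\ref{basic}) we have $\cF_V\in{\mathfrak D}(\Lambda)$.

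\begin{lem}\label{prune} Let $V$ be a $\Lambda[\tG]$-module and let $\cF\subset\cF_V$ be a subsystem belonging to ${\mathfrak D}(\Lambda)$. Then $H_0(X,\cF)\to V$ is injective, and its image meets $V^{\tU_\tau}$ exactly in $\cF(\tau)$.\end{lem}

\pf Fix a vertex $x$ and let $c=(c_y)_y$ be a $0$-chain whose sum $a\in V$ is fixed by $\tU_x$. We claim that $c$ is homologous to a chain supported at $x$. Let $Y$ be a finite subtree containing $x$ and the support of $c$. If $Y\ne\{x\}$, choose a leaf $z\ne x$ of $Y$, and let $\eta=\{z,z'\}$ be the edge of $Y$ at $z$. Deleting $\eta$ cuts $X$ into two half trees. For $u\in U_\eta$ let $\widetilde u\in\tG$ be the family which is $u$ on the half containing $z$ and $1$ on the other half.

We have $\widetilde u\in\tU_y$ for all vertices $y\ne z$ of $Y$. Hence $\widetilde u$ fixes $c_z=a-\sum_{y\ne z}c_y$. Since $\widetilde u\in u\tU_z$, it follows that $uc_z=c_z$. Thus $c_z\in\cF(z)^{U_\eta}=\cF(\eta)$, and we may move $c_z$ to $z'$. The claim follows by induction on $Y$.

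Taking $a=0$ gives the injectivity. In general we get $a\in\cF(x)$, which is the second statement for vertices. Taking $U_\eta$-invariants gives it for edges.\epf

\begin{satz}\label{main1} Let $\Lambda$ be any ring.

(a) The functors $\cF\mapsto H_0(X,\cF)$ and $V\mapsto\cF_V$ are quasi-inverse equivalences between ${\mathfrak D}(\Lambda)$ and the category of $\Lambda[\tG]$-modules $V$ with $V=\sum_xV^{\tU_x}$.

(b) They restrict to equivalences between ${\mathfrak C}(\Lambda)$ and the category of $\Lambda[\tG]$-modules $V$ with $V=\sum_\eta V^{\tU_\eta}$. For such $V$ we have $V^{\tU_x}=\sum_{\eta\ni x}V^{\tU_\eta}$.\end{satz}

\pf (a) Let $\cF\in{\mathfrak D}(\Lambda)$ and $V=H_0(X,\cF)$. By Lemma \ref{inj}, $\cF$ is a subsystem of $\cF_V$, and by Lemma \ref{prune} it is all of $\cF_V$. Conversely, for any $V$ the map $H_0(X,\cF_V)\to V$ is injective by Lemma \ref{prune}, with image $\sum_xV^{\tU_x}$.

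(b) If $\cF\in{\mathfrak C}(\Lambda)$ then the $\cF(\eta)$ generate $H_0(X,\cF)$. Conversely, let $V=\sum_\eta V^{\tU_\eta}$. Setting $\cF(\eta)=V^{\tU_\eta}$ and $\cF(x)=\sum_{\eta\ni x}V^{\tU_\eta}$ defines a subsystem of $\cF_V$ which lies in ${\mathfrak C}(\Lambda)$, and $H_0(X,\cF)\to V$ is onto. Lemma \ref{prune} gives $\cF=\cF_V$.\epf

\begin{kor}\label{lift} For every $\Lambda[G]$-module $\Omega$ there is a $\Lambda[\tG]$-module $\widetilde\Omega=\sum_x\widetilde\Omega^{\tU_x}$ with a $G$-map $\widetilde\Omega\to\Omega$ inducing bijections $\widetilde\Omega^{\tU_\tau}\cong\Omega^{U_\tau}$ for all $\tau$.\end{kor}

\pf Apply Theorem \ref{main1} (a) to the system $\tau\mapsto\Omega^{U_\tau}$.\epf

From now on $G={\rm GL}_2(F)$ and $X$ is the Bruhat-Tits tree. Let $\cO$ be the ring of integers of $F$ and $\fp=\varpi\cO$ its maximal ideal; we take $\varpi=p$ if $F/\Qp$ is unramified. Let $Z$ be the center of $G$, let $Z_1=1+\fp\subset Z$, $K={\rm GL}_2(\cO)$ and $K_n=1+\varpi^n{\rm M}_2(\cO)$. Put
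$$s=\mat0110,\quad \Pi=\mat01\varpi0,\quad u(a)=\mat1a01,\quad l(a)=\mat10{\varpi a}1,\quad d(a)=\mat{1+\varpi a}001.$$
Let $x_+$ be the vertex fixed by $K$, let $x_-=\Pi x_+$ and $\sigma=\{x_+,x_-\}$.

Fix $e\ge1$. We use the level structure of \cite{GK}, given by $U_{x_+}=Z_1K_e$ and $U_{\{x,y\}}=U_xU_y$. Thus $U_\sigma=u(\fp^{e-1})U_{x_+}$, and $ZU_x$ is the pointwise stabilizer of the ball $B(x)$ of radius $e$ around $x$. The category ${\mathfrak C}(\Lambda)$ is then ${\mathfrak C}^{(e)}(\Lambda)$, and $\tG=\tG^{(e)}$. For $\eta=\{x,y\}$ put $B(\eta)=B(x)\cup B(y)$. In \cite{GK}, the group $\widehat G^{(e)}$, resp. $\widehat U^{(e)}_\sigma$, consists of the automorphisms of $X$ which agree on each $B(\eta)$ with an element of $G$, resp. of $U_\sigma$.

\begin{pro}\label{compare} The action on $X$ gives a central extension $$1\longrightarrow Z/Z_1\longrightarrow\tG\longrightarrow\widehat G^{(e)}\longrightarrow1$$ and an isomorphism $\tU_\sigma\cong\widehat U^{(e)}_\sigma$.\end{pro}

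\pf Let $g\in\tG$ and $z\in B(x)$. For each edge $\eta$ between $x$ and $z$ the group $U_\eta$ fixes $z$, so $g_xz=g_zz=gz$. For $\eta=\{x,y\}$ the cosets $g_xU_x$ and $g_yU_y$ share an element $h_\eta$, and $g$ agrees with $h_\eta$ on $B(\eta)$. Hence $\tG$ maps to $\widehat G^{(e)}$.

Conversely, suppose an automorphism agrees on each $B(\eta)$ with some $h_\eta\in G$. For edges $\eta,\eta'$ at $x$ we have $h_\eta^{-1}h_{\eta'}\in ZU_x$. Keeping $h_\sigma$ and rescaling the other $h_\eta$ in the order of their distance from $\sigma$, we achieve $h_\eta^{-1}h_{\eta'}\in U_x$. This defines a lift to $\tG$, which lies in $\tU_\sigma$ if $h_\sigma\in U_\sigma$. An element of the kernel has all $g_x$ in $ZU_x$, and is a constant central family because $Z\cap U_\eta=Z_1$.

It remains to see that for $g\in\tU_\sigma$ each $h_\eta$ can be chosen in $U_\sigma$. This is clear for $\eta=\sigma$. Let $\eta=\{x,y\}$ with $x$ closer to $\sigma$ than $y$. By induction $g_xU_x$ meets $U_\sigma$, so it suffices to show $U_x=(U_x\cap U_\sigma)(U_x\cap U_y)$. With $t=s\Pi$, an element of $G$ moves $x$, $y$ and a vertex of $\sigma$ to $x_+$, $tx_+$ and $t^{-m}x_+$, for some $m\ge0$. Now use $U_{x_+}=u(\fp^e)(U_{x_+}\cap U_{tx_+})$ and $u(\fp^e)\subset U_{t^{-m}x_+}$.\epf

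Thus \cite[Theorem 3.5]{GK} is a special case of Theorem \ref{main1} (b). The smoothness condition imposed there is automatic, since every vector is a finite sum of vectors fixed by pointwise stabilizers of balls.

\section{Irreducible representations and Hecke modules}\label{sechecke}

Let $k\supset\Fq$ be an algebraically closed field; elements of $\cO$ act on $k$-vector spaces through $\Fq$. Let $I\subset K$ be the upper triangular Iwahori subgroup, $I_1$ its pro-$p$-radical, and $H\cong I/I_1$ the group of diagonal matrices with Teichm\"uller entries. For a character $\chi$ of $I$ let $\chi^s$ be its conjugate by $\Pi$. We write $\tU=\tU_{x_+}$ and $\tI=I_1\tU=I_1\tU_\sigma$. The group $\tI$ is normalized by $\Pi$, and equals $\tU_\sigma$ if $e=1$.

\defi A $k[\tG]$-module $V$ is {\it smooth} if each vector is fixed by $\tU_Y=\bigcap_{y\in Y}\tU_y$ for some finite subtree $Y$. It is {\it admissible} if moreover $\dim V^{\tI}<\infty$.\medskip

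If a vertex $z$ is joined to $Y$ by an edge $\eta$, then $g\mapsto g_z$ embeds $\tU_Y/\tU_{Y\cup\{z\}}$ into the finite $p$-group $U_\eta/U_z$. So $\tI/\tU_Y$ is a finite $p$-group for every ball $Y$ around $x_+$, and a non-zero smooth representation has non-zero $\tI$-invariants.

The algebra $\cH=k[I_1\backslash G/I_1]$ acts on $V^{I_1}$ from the left; inversion in $G$ translates this into the right action of \cite{GK}. It is generated by the double cosets in $K$ and those of $\Pi^{\pm1}$. Hence it preserves $V^{\tI}=(V^{\tU})^{I_1}$.

We fix a smooth character $\zeta:Z\to k^\times$. {\it All representations are from now on smooth, and all representations and $\cH$-modules have central character $\zeta$.} A smooth character $\xi$ of $G$ extends to $\tG$ by $g\mapsto\xi(g_x)$. After an unramified twist we may and do assume $\zeta(\varpi)=1$, so that $\Pi^2$ acts trivially. A {\it weight} is an irreducible representation of $K$, extended to $KZ$ by $\zeta$. There are finitely many. For $\lambda\in\Fq$ put
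$$g_\lambda=u([\lambda])s\Pi=\mat\varpi{[\lambda]}01,\qquad S_0=\sum_\lambda u([\lambda])s,\qquad S=\sum_\lambda g_\lambda=S_0\Pi.$$
We use the following known facts.\medskip

(F1) (\cite{BL}, \cite[\S2]{BP}.) Let $q=p^f$. A weight $W$ is a determinant twist of $\bigotimes_{i=0}^{f-1}({\rm Sym}^{r_i}k^2)^{{\rm Fr}^i}$ with $0\le r_i\le p-1$. The space $W^{I_1}$ is a line $kv$, on which $I$ acts by a character $\chi$, and $\chi\ne\chi^s$ if and only if $1<\dim W<q$. The representation ${\rm Ind}_I^K\chi^s$ is multiplicity free, with the same constituents as ${\rm Ind}_I^K\chi$. It contains $W$, and the quotient $Q(W)$ by $W$ has a unique maximal subrepresentation $R(W)$. The weight $W'=Q(W)/R(W)$ has parameters $p-1-r_i$, and $W''\cong W$. If $q=9$ and $\dim W=3$, then $R(W)$ is irreducible of dimension $4$.

(F2) (\cite{BL}.) The compact induction $\ind W={\rm ind}_{KZ}^GW$ is the direct sum of the spaces $gW$, indexed by the vertices $gx_+$. The vectors $S^nv$ and $\Pi S^nv$, $n\ge0$, form a basis of $(\ind W)^{I_1}$. The Hecke operator $T$ is a $G$-endomorphism of $\ind W$ mapping $W$ onto the copy of $W$ in $k[K]\Pi v\cong{\rm Ind}_I^K\chi^s$. Put $\pi(W,\mu)=\ind W/(T-\mu)$ for $\mu\in k$. If $\mu\ne0$, this $G$-representation has length at most two and $\dim\pi(W,\mu)^{I_1}\le2$. Its irreducible quotients are called {\it ordinary}.

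(F3) (\cite{Vi}; see also \cite{Pa}.) The subspace $M_W=kv\oplus k\Pi v$ of $\pi(W,0)$ is a simple $\cH$-module, and $M_W\cong M_{W_1}$ if and only if $W_1\in\{W,W'\}$. Taking $I_1$-invariants is a bijection from the ordinary representations to the simple modules which are not of the form $M_W$.

(F4) (\cite{Br}.) If $F=\Qp$, then $\pi(W,0)$ is irreducible and $\pi(W,0)^{I_1}=M_W$.\medskip

For $0\ne b\in W$ the vector $Tb$ is non-zero at two or more neighbours of $x_+$, as it does not generate ${\rm Ind}_I^K\chi^s$. Hence $T-\mu$ increases by one the radius around $x_+$ of the support of any non-zero vector. It follows that $v$ and $\Pi v$ are independent in $\pi(W,\mu)$, and that $W\oplus Q(W)\subset\pi(W,0)$.

The stabilizer of $x_+$ in $\tG$ is $KZ\tU$. So $\ind W$ is also a compact induction to $\tG$, and
\begin{gather}{\rm Hom}_{\tG}(\ind W,V)={\rm Hom}_K(W,V^{\tU}).\label{frob}\end{gather}
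The vectors $v$ and $\Pi v$ are fixed by $\tI$. Therefore $T(W)$ is fixed by $\tU$, the operator $T$ is $\tG$-equivariant, and $\pi(W,\mu)$ is a $\tG$-representation.

\begin{lem}\label{eigen} Let $V$ be an irreducible $\tG$-representation and let $W\subset V^{\tU}$ be a weight. Then $V$ is a quotient of $\pi(W,\mu)$ for some $\mu\in k$.\end{lem}

\pf We adapt an argument of \cite{BL}. The surjection $\phi:\ind W\to V$ has a kernel $N\ne0$, since $T$ is non-zero and not surjective. Choose $0\ne n=a(S)v+\Pi b(S)v\in N^{I_1}$ with polynomials $a,b$. Applying $\Pi$ if necessary, assume $a\ne0$ and $\deg a\ge\deg b$. We have $S_0v\in kv$. Also $S_0S^mv\in kS^mv$ for $m\ge1$, because by the quadratic relation $S_0^2$ is a multiple of $S_0$ on each $I$-eigenspace. So $Sn=Sa(S)v+S_0b(S)v=h(S)v$ with a polynomial $h\ne0$. As $N$ is stable under $S$ and $\Pi$, the image of $(\ind W)^{I_1}$ in $V$ is finite dimensional.

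The $\tG$-maps $\phi\circ T^m$ are determined by their values at $v$, which lie in this image. So they span a finite dimensional space, in which $T$ has an eigenvector.\epf

\defi An irreducible $\tG$-representation is {\it supersingular} if it is a quotient of some $\pi(W,0)$. Its $\tI$-invariants then contain $M_W$.

\begin{pro}\label{ordinary} For all $F$ and $e$, the map $V\mapsto V^{\tI}$ is a bijection from the non-supersingular irreducible $\tG$-representations to the simple modules not of the form $M_W$. No quotient of $\pi(W,\mu)$ with $\mu\ne0$ is supersingular.\end{pro}

\pf Since $\tG=G\tI$, the $G$-span of a set of $\tI$-fixed vectors is $\tG$-stable, and the action of $\tG$ on it is determined by that of $G$. Let $\mu\ne0$. By (F2), $\pi(W,\mu)^{I_1}$ is spanned by $v$ and $\Pi v$, so it is fixed by $\tI$. A proper non-zero $G$-subrepresentation is irreducible, hence generated by its $I_1$-invariants, hence $\tG$-stable. So the irreducible quotients $V$ of $\pi(W,\mu)$ are the same for $G$ and for $\tG$. They satisfy $V^{\tI}=V^{I_1}$, because $V^{I_1}$ is simple, and they are determined by $V|_G$. Now apply (F3) and Lemma \ref{eigen}.\epf

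An equivariant coefficient system on $X$ amounts to a diagram: a representation of $KZ$, one of $\langle I,\Pi\rangle$, and an $IZ$-map from the second to the first \cite{Pa}. Write $v'$ for $\Pi v$ and for its image in $W'$. Let $\cF_W$ be Pa\v{s}k\=unas' system given by $\cF_W(x_+)=W\oplus W'$ and $\cF_W(\sigma)=kv\oplus kv'$, with $\Pi$ exchanging $v$ and $v'$. Clearly $\cF_W\cong\cF_{W'}$.

\begin{pro}\label{levelone} Let $e=1$.

(a) $V_W=H_0(X,\cF_W)$ is an irreducible $\tG$-representation with $V_W^{\tI}\cong M_W$.

(b) If $V$ is an irreducible quotient of $\pi(W,0)$ in which $R(W)$ has image zero, then $V\cong V_W$.

(c) Every irreducible $V$ with $V^{\tI}\cong M_W$ is isomorphic to $V_W$.\end{pro}

\pf (a) By Theorem \ref{main1} the invariants are $kv\oplus kv'$. The map $\ind W\to V_W$ kills $T(W)$, because $k[K]v'=W'\not\cong W$. So the invariants form the simple module $M_W$. As they generate $V_W$, it is irreducible.

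(b) The hypothesis gives a non-zero morphism $\cF_W\to\cF_V$, hence a non-zero map $V_W\to V$.

(c) By Proposition \ref{ordinary} and (F3) we may assume that $V$ is a quotient of $\pi(W,0)$. Suppose that $R(W)$ has non-zero image in $V$. Then $1<\dim W<q$, so $\chi\ne\chi^s$. The image contains an $I$-eigenvector in $V^{\tI}$, hence it contains $v$ or $v'$. But neither $W$ nor $W'$ is a constituent of $R(W)$. So (b) applies.\epf

\defi A weight $W$ is {\it paired} if $R(W)=0$, i.e. if $\dim W+\dim W'=q+1$. In this case $W'$ is paired too.

\begin{lem}\label{dimension} If $1<\dim W<q$ then $\dim R(W)\ge q/p-1$. Consequently $W$ is paired if and only if $q=p$ or $\dim W\in\{1,q\}$.\end{lem}

\pf Put $a_i=r_i+1$. We must show that $\Phi=\prod a_i+\prod(p+1-a_i)$ is at most $(p-1)p^{f-1}+2$. If all $a_i$ lie in $\{1,p\}$, then $\Phi=p^m+p^{f-m}$ with $0<m<f$, so $\Phi\le p^{f-1}+p$, which suffices. Otherwise some $a_j$ lies in $[2,p-1]$. As $\Phi$ is affine in each variable, we can move the other $a_i$ into $\{1,p\}$ without decreasing it. Then $\Phi=a_jp^m+(p+1-a_j)p^{f-1-m}$. This is convex in $m$ and affine in $a_j$, so its maximum is $(p-1)p^{f-1}+2$. The last statement now follows from (F1).\epf

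For paired $W$ there are isomorphisms
\begin{gather}\pi(W,0)\cong\pi(W',0)\ \mbox{ over }\tG,\qquad \pi(W,0)\cong H_0(X,\cF_W)\ \mbox{ over }G.\label{pairediso}\end{gather}
Indeed, each of the three representations contains the diagram of $\cF_W$ and is generated by it. Their universal properties, with (\ref{frob}) in the first case, give mutually inverse maps.

\begin{pro}\label{positive} Suppose that $F=\Qp$; or $e=1$ and $q\in\{p,4\}$; or $e=1$, $q=9$ and $\zeta(-1)=1$. Then $V\mapsto V^{\tI}$ is a bijection from the irreducible $\tG$-representations to the simple $\cH$-modules.\end{pro}

\pf By Proposition \ref{ordinary} only supersingular representations need attention. For $F=\Qp$ use (F3), (F4) and (\ref{pairediso}).

Let $e=1$. By Proposition \ref{levelone} it suffices to show that an irreducible quotient $V$ of $\pi(W,0)$ is isomorphic to some $V_{W_1}$. If $R(W)$ has image zero in $V$ we are done. Otherwise $V^{\tU}$ contains a constituent $W_1$ of $R(W)$. By Lemma \ref{eigen} and Proposition \ref{ordinary}, $V$ is then a quotient of $\pi(W_1,0)$, and we repeat the argument with $W_1$.

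This process stops. If $q=p$, all weights are paired. If $q=4$, an unpaired $W$ has dimension $2$, and $\dim R(W)=1$. If $q=9$ and $\zeta(-1)=1$, then $r_0+r_1$ is even and an unpaired $W$ has dimension $3$ or $4$. In the first case $W_1$ has dimension $4$ by (F1). In the second case $\dim R(W)=2$, and as no weight has dimension $2$, the weight $W_1$ is a character.\epf

{\bf Remark:} Let $e=1$, $\zeta=1$, $q\ne p$, and let $W$ be unpaired. The subspace $W\oplus Q(W)$ of $\pi(W,0)$ is fixed by $\tU$. It contains three independent $I_1$-fixed vectors: $v$, $v'$ and one in $R(W)$. This contradicts \cite[Proposition 4.3 (b)]{GK}, according to which $\pi(W,0)^{\tI}$ has dimension two. In Step 2 of the proof given there, Lemma 4.2 of loc. cit., which concerns elements supported on one edge, is applied to an element supported on $q$ neighbours of a vertex. The equivalence of categories in \cite{GK} is not affected.

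\section{Families of supersingular representations}

\subsection{Cycles of weights}

Injective envelopes are taken among smooth representations of $K/Z_1$ or of $I/Z_1$. The next lemma is a variant of \cite[Theorem 9.8]{BP}; we give a proof which includes $p=2$.

\begin{lem}\label{extend} Let $\Omega$ be the injective envelope of a finite direct sum of weights. Let $A\subset\Omega$ be $I$-stable. Let $j:A\to\Omega$ be an injective linear map with $j(ga)=\Pi g\Pi^{-1}j(a)$ for $g\in I$, and with $A\cap jA=0$. Then the $K$-action on $\Omega$ extends to an admissible representation of $G$ in which $\Pi$ acts on $A$ by $j$.\end{lem}

\pf The group $G/\varpi^{\mathbb Z}$ is the amalgam of $K$ and $I\rtimes\langle\Pi\rangle$ over $I$. So we need an involution of $\Omega$ which extends $j$ and has the same semilinearity. The restriction of $\Omega$ to $I/Z_1$ is injective, and $\Omega^{I_1}$ is finite dimensional. Let $J\subset\Omega$ be an injective envelope of $A$ and extend $j$ semilinearly to $J$. As $A\subset J$ is essential, $j$ stays injective and $J\cap jJ=0$. Write $\Omega=J\oplus jJ\oplus J'$ as $I$-representations. On the first two summands we use $j$ and $j^{-1}$.

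By injectivity and (F1), the spaces ${\rm Hom}_I(\chi,\Omega)={\rm Hom}_K({\rm Ind}_I^K\chi,\Omega)$ have the same dimension for $\chi$ and $\chi^s$. Hence the indecomposable injectives $\chi\otimes C^\infty(I/HZ_1,k)$ occur in $J'$ equally often for $\chi$ and $\chi^s$. Conjugation by $\Pi$ is an involution of $I/HZ_1$. It lets us exchange these summands in pairs if $\chi\ne\chi^s$, and it acts on each of them if $\chi=\chi^s$.\epf

The {\it class} of a weight $W$ is $\{W,W'\}$ if $W$ is paired, and $\{W\}$ otherwise. For each class $c$ choose a member $W$ of largest dimension, and put $\pi_c=\pi(W,0)$. Let $\Sigma_c\subset\pi_c$ be $W\oplus W'$ in the paired case and $W$ otherwise. Each weight in $\Sigma_c$ generates $\pi_c$. Put $Y_c=k[K]\Pi W\subset\pi_c$.

\defi The class $c$ is {\it linked} to the class of a weight $W_1$ in each of the following two situations.

(L1) $W$ is unpaired and $W_1$ is a constituent of $R(W)$. Here we put $A=kv'$.

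(L2) $W$ is paired, $e\ge2$, and there is an $I$-stable subspace $A$, fixed by $u(\fp)$, with $\Pi W\subset A\subset Y_c$ and $A^{I_1}=kv'$, such that $k[K](A+\Pi A)$ contains a copy of $W_1$ not contained in $\Sigma_c$.\medskip

In both situations $A\cap\Pi A$ has no non-zero $I_1$-invariants, so it is zero. We put $D=A\oplus\Pi A$ and $B=k[K]D$; then $D^{I_1}=M_W$. {\it The space $B$ is fixed by $\tU$.} For (L1) this is clear. For (L2), $\tU_\sigma$ fixes $W$ because $e\ge2$. So it fixes $\Pi W$, and $\tU$ fixes $Y_c$. Then $\tU_\sigma=u(\fp^{e-1})\tU$ fixes $A$, hence also $\Pi A$, and the claim follows.

\begin{pro}\label{cycle} Let $c_i$, for $i\in{\mathbb Z}/n$ and some $n\ge1$, be distinct classes such that $c_i$ is linked to $c_{i+1}$ for all $i$. Then there are pairwise non-isomorphic admissible irreducible supersingular $\tG$-representations indexed by $k^\times$.\end{pro}

\pf We attach an index $i$ to the objects belonging to $c_i$. Let $\Omega_i$ be the injective envelope of $\Sigma_i$ and let $\Omega=\bigoplus\Omega_i$. The socle $\Sigma=\bigoplus\Sigma_i$ of $\Omega$ is multiplicity free.

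{\it Step 1: Maps to $\Omega$.} The link provides a $K$-subrepresentation $L_i\subset B_i$ with $L_i\cap\Sigma_i=0$, and a surjection from $L_i$ onto a weight in $\Sigma_{i+1}$. For (L1) we take $L_i\subset R(W_i)$, and for (L2) the given copy of a weight. By injectivity, the surjection extends to a $K$-map $\rho_i:B_i\to\Omega_{i+1}$ which vanishes on $\Sigma_i$. Likewise there is a $K$-map $\epsilon_i:B_i\to\Omega_i$ which is the identity on $\Sigma_i$ and zero on $L_i$. For (L1), where $B_i=W_i\oplus Q(W_i)$, we take the projection onto $W_i$. Fix $\theta_i\in L_i$ with $\rho_i(\theta_i)\ne0$.

Given $t=(t_i)\in(k^\times)^n$, put $\iota_i=\epsilon_i+t_i\rho_i$. We claim that $\sum\iota_i:\bigoplus D_i\to\Omega$ is injective. It suffices to check this on $I_1$-invariants. The $\iota_i(v_i)$, together with the $\iota_i(v_i')$ for paired $c_i$, are non-zero vectors in distinct summands of $\Sigma$. For unpaired $c_i$, the vector $\iota_i(v_i')$ lies in $\Omega_{i+1}$. It generates a quotient of $Q(W_i)$ which contains a weight other than $W_i'$ and therefore is not semisimple. So it lies outside $\Sigma_{i+1}$. As each $\Omega_{i+1}$ receives at most one such vector, the claim follows.

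{\it Step 2: The action of $G$.} Lemma \ref{extend}, applied to $\bigoplus\iota_i(A_i)$, gives a $G$-action on $\Omega$ such that each $\iota_i|_{D_i}$ commutes with $\Pi$. The $G$-map $\ind W_i\to\Omega$ extending the inclusion sends $\Pi v_i$ to $\iota_i(v_i')$. So it kills $T(W_i)$ and induces $\phi_i:\pi_i\to\Omega$. We have $\phi_i=\iota_i$ on $B_i$. For (L1) this is now clear. For (L2) the two maps agree successively on $W_i$, on $\Pi W_i$, on $Y_i\supset A_i$, on $\Pi A_i$, and on $B_i$.

{\it Step 3: The action of $\tG$.} Take $\widetilde\Omega$ from Corollary \ref{lift} and identify $\widetilde\Omega^{\tU}$ with $\Omega^{U_{x_+}}$. It is admissible. By (\ref{frob}) the inclusion of $W_i$ extends to a $\tG$-map $\ind W_i\to\widetilde\Omega$ lifting the map of Step 2. Since $\widetilde\Omega\to\Omega$ is injective on $\tU$-invariants, this lift kills $T(W_i)$, and the resulting map $\widetilde\phi_i:\pi_i\to\widetilde\Omega$ equals $\iota_i$ on $B_i$. Viewing $\rho_i(\theta_i)$ in $\Sigma_{i+1}\subset\pi_{i+1}$, we obtain
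\begin{gather}\widetilde\phi_i(\theta_i)=t_i\,\widetilde\phi_{i+1}(\rho_i(\theta_i))\ne0.\label{holonomy}\end{gather}

{\it Step 4: Irreducibility.} A non-zero subrepresentation of $\widetilde\Omega$ has non-zero $\tU$-invariants, so it contains one of the weights in some $\Sigma_i$. It then contains the image of $\widetilde\phi_i$, hence by (\ref{holonomy}) a weight in $\Sigma_{i+1}$, and eventually all of $\Sigma$. Therefore $V_t=k[\tG]\Sigma$ is irreducible. It is admissible, and it is a quotient of each $\pi_i$.

{\it Step 5: The parameter.} The space ${\rm Hom}_{\tG}(\pi_i,V_t)$ is the line spanned by $\widetilde\phi_i$, because $W_i$ occurs once in $\Sigma$. An isomorphism $V_t\cong V_{t'}$ thus carries $\widetilde\phi_i$ to $a_i\widetilde\phi'_i$ with $a_i\in k^\times$. Formula (\ref{holonomy}) gives $a_it_i'=t_ia_{i+1}$, so $\prod t_i=\prod t_i'$.\epf

\subsection{Links at level two}

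In this subsection $e\ge2$, and $c=\{W,W'\}$ is a paired class with $\dim W\ge\dim W'$. We drop the index $c$. By Lemma \ref{dimension}, $W'$ is a twist of some ${\rm Sym}^rk^2$, with $r=0$ unless $q=p$. Let $\alpha$ be the character ${\rm diag}([a],[b])\mapsto a/b$ of $H$. There is an $H$-eigenvector $w\in W$ of character $\chi\alpha^{-1}$ such that
\begin{gather}gw=w+bv,\qquad g\Pi w=\Pi w+b'v'\qquad\mbox{ for }g=\mat{*}{b}{\varpi b'}{*}\in I_1.\label{wformula}\end{gather}

Identify $\pi$ with $H_0(X,\cF_W)$ by (\ref{pairediso}). Let $\pi_-$ be the image of the chains on the half tree which contains $x_-$ after deleting $\sigma$. It contains $\Pi\Sigma$ and all $\Pi g_\lambda\Sigma$. Dividing $\pi$ by $\Sigma=\cF_W(x_+)$ decouples the $q+1$ branches at $x_+$. So if $\kappa$ runs through representatives of $K/I$ and $a_\kappa\in\pi_-$, then
\begin{gather}\sum_\kappa\kappa a_\kappa\in\Sigma\quad\Longrightarrow\quad a_\kappa\in M_W\mbox{ for all }\kappa.\label{branches}\end{gather}

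The group $I_1$ is generated by $Z_1$ and the $u(a)$, $d(a)$, $l(a)$ with $a\in\cO$. For $\lambda,\nu\in\Fq$, matrix multiplication gives
\begin{gather}\begin{aligned}
u([\nu])g_\lambda&=g_{\lambda+\nu}\,u\big(\varpi^{-1}([\lambda]+[\nu]-[\lambda+\nu])\big),& u(\varpi a)g_\lambda&=g_\lambda u(a),\\
l(a)g_\lambda&=g_\lambda\mat{1-\varpi a[\lambda]}{-a[\lambda]^2}{\varpi^2a}{1+\varpi a[\lambda]},& d(a)g_\lambda&=g_\lambda u(a[\lambda])d(a).
\end{aligned}\label{commute}\end{gather}
The matrix displayed in the second line lies in $u(-a[\lambda]^2)\,d(-2a[\lambda])\,u(\fp)Z_1K_2$.

For $q=p>5$ and generic $W$, the following lemma is contained in \cite[Proposition 2.1]{LS}. Vectors of the form $S^nw$ also occur in the computations of invariants by Schein \cite{Sc} and Hendel \cite{He}.

\begin{lem}\label{ramified} If $p\in\fp^2$, then $c$ is linked to some class.\end{lem}

\pf The Teichm\"uller map $\Fq\to\cO/\fp^2$ is a ring homomorphism. So $\Gamma={\rm GL}_2(\Fq)$ is a subgroup of $K/K_2$, complementary to $K_1/K_2$, and it acts on $\pi^{K_2}\supset Y$.

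{\it Case 1: $\dim W\ge3$.} Take $A=\Pi W$ and let $E=k[\Gamma]\Pi w$. By (\ref{wformula}), $\Pi w$ is an eigenvector for the upper triangular subgroup of $\Gamma$. So (\ref{branches}) shows $\dim E=q+1$ and $E\cap\Sigma=0$. For $\gamma\in\Gamma$ and $N\in{\rm M}_2(\Fq)$ we have
$$(1+\varpi N)\gamma\Pi w-\gamma\Pi w=(\gamma^{-1}N\gamma)_{21}\,\gamma v'.$$
Thus the action of $K_1$ defines a $\Gamma$-map $\partial:E\to{\rm Hom}({\rm M}_2(\Fq),W')$ whose kernel consists of the $K_1$-fixed vectors of $E$. Up to a power of $\det\gamma$, the right hand side is a homogeneous polynomial of degree $r+2$ in the first column of $\gamma$. Hence $\partial$ has rank at most $r+3=\dim W'+2<q+1$. Its kernel is a non-zero $K$-subrepresentation of $Y$ meeting $\Sigma$ trivially. Any weight in it gives a link.

There remains the case $\dim W=2$, in which $q\in\{2,3\}$. Put $y=Sw\in Y$, an $H$-eigenvector. If $q=2$ then $g_\lambda v=v'$. If $q=3$, let $w'\in W'$ be the analog of $w$; then $g_\lambda v=\pm(w'+\lambda v')$ and $g_\lambda v'=\pm(w+\lambda v)$. Here and below the signs do not depend on $\lambda$ or $a$. In both cases $Sv=0$, and (\ref{wformula}) and (\ref{commute}) give
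\begin{gather}u(a)y=y,\quad d(a)y=y+a\sum_\lambda\lambda g_\lambda v,\quad l(a)y=y-a\sum_\lambda\lambda^2g_\lambda v.\label{yformula}\end{gather}
So $A=\Pi W+W'+ky\subset Y$ is $I$-stable and fixed by $u(\fp)K_2$. The space $\Pi A$ is fixed by $K_2$ as well.

{\it Case 2: $q=2$.} Here $I=I_1$ and $d(a)y=l(a)y=y+av'$. Let $\delta:K\to{\mathbb F}_2$ be the homomorphism $g\mapsto\varpi^{-1}(\det g-1)$ mod $\fp$. It vanishes on $Z_1$ and on $s$. Checking on generators we find
$$g(y+\Pi w)=y+\Pi w+\delta(g)v'\qquad\mbox{ for }g\in I.$$
Together with (\ref{wformula}) this shows $A^{I_1}=kv'$. The vector $z=\Pi y+w\in\Pi A$ satisfies $gz=z+\delta(g)v$ for $g\in I$. Put $\theta=\sum_\kappa\kappa z$, with representatives $\kappa$ of $K/I$ in $\ker\delta$. For $g\in K$ we get $g\theta=\theta+\delta(g)\sum_\kappa\kappa v=\theta$, since $W^K=0$. By (\ref{branches}), $\theta\notin\Sigma$, because $\Pi y\notin M_W$. So the weight $k\theta$ gives a link.

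{\it Case 3: $q=3$.} Now (\ref{yformula}) reads $d(a)y=y\pm av'$ and $l(a)y=y\pm aw'$. Applying $d(1)$, $u(1)$ and $l(1)$ in turn, we see that $v',\Pi w,w',y$ is a basis of $A$ and that $A^{I_1}=kv'$. A second use of (\ref{commute}) gives $u(a)Sy=Sy$ and
$$d(a)Sy=Sy\pm a\sum_\lambda g_\lambda v'=Sy,\qquad l(a)Sy=Sy\pm a\sum_\lambda\lambda g_\lambda v'=Sy\pm av.$$
The vector $\Pi w'$ is fixed by $u(a)$ and $d(a)$, and $l(a)\Pi w'=\Pi w'+av$. So for a suitable sign,
$$\theta=Sy\pm\Pi w'=S_0\Pi y\pm\Pi w'$$
is fixed by $I_1$. The space $C=k\Pi y\oplus k\Pi w'\subset\pi_-\cap\Pi A$ is stable under the upper triangular subgroup of $\Gamma$, and $C\cap M_W=0$. By (\ref{branches}) we have $\theta\ne0$ and $k[\Gamma]C\cap\Sigma=0$. As $k[K]\theta=k[\Gamma]\theta\subset k[\Gamma]C$, any weight in $k[K]\theta$ gives a link.\epf

\begin{lem}\label{unramified} Let $F/\Qp$ be unramified with $q\in\{4,9\}$. Then $c$ is linked to some class, or the conclusion of Proposition \ref{cycle} holds.\end{lem}

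\pf Here $W'=kv'$, $\chi=\chi^s$, and $g_\lambda v=\pm v'$ with a sign independent of $\lambda$. For $i=0,1$ the twisted Steinberg weight $W$ contains an $H$-eigenvector $w_i$ of character $\chi\alpha^{-p^i}$ with $u(b)w_i=w_i+b^{p^i}v$. Put $\theta_i=Sw_i\in Y$. It has the same character, and it is non-zero by (\ref{branches}).

For each generator $g$ in (\ref{commute}) we get $g\theta_i-\theta_i=\pm(\sum_\lambda\beta_\lambda)^{p^i}v'$, where $\beta_\lambda$ is the reduction of the upper right entry of the factor in $I_1$ on the right hand side. For $g=u([\nu])$, the element $\beta_\lambda^p$ is the value of the integral polynomial $(\lambda^p+\nu^p-(\lambda+\nu)^p)/p$, which has degree $p-1$ in $\lambda$. In the other cases $\beta_\lambda$ is $a$, $-a\lambda^2$ or $a\lambda$. Since $\sum_\lambda\lambda^m=0$ for $0\le m<q-1$, the $\theta_i$ are fixed by $I_1$.

If $q=9$, then $k[K]\theta_0$ is a quotient of ${\rm Ind}_I^K(\chi\alpha)^s$, whose constituents have dimensions $3,4,3$ by (F1). So $Y$ contains a weight outside $\Sigma$, and $A=\Pi W$ gives a link.

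Let $q=4$, and suppose that $A=\Pi W$ gives no link. Then $B=W+Y$ has socle $\Sigma$, so we may view $B$ inside the injective envelope $\Omega$ of $\Sigma$. As before, $B$ is fixed by $\tU$ in $\pi$. The characters $\chi\alpha^{-1}$ and $\chi\alpha^{-2}$ differ from each other and from $\chi$, and they are conjugate by $\Pi$. For $t\in k^\times$, apply Lemma \ref{extend} to $W\oplus k\theta_0$, with $j$ given on $W$ by the action of $\Pi$ in $\pi$, and with $j(\theta_0)=t\theta_1$.

As in Steps 2 and 3 above we obtain a $\tG$-map $\widetilde\phi:\pi\to\widetilde\Omega$ which is the inclusion on $B$. As in Steps 4 and 5, its image $V_t$ is admissible and irreducible, and ${\rm Hom}_{\tG}(\pi,V_t)=k\widetilde\phi$. The vector $\Pi\theta_0-t\theta_1\in\pi$ is fixed by $\tI$ and maps to zero in $\Omega$, so $\widetilde\phi$ kills it. As $\widetilde\phi(\theta_1)\ne0$, the isomorphism class of $V_t$ determines $t$.\epf

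\subsection{The range of the correspondence}

\begin{satz}\label{main2} For every $F$, $e$ and $\zeta$ the following are equivalent, all objects being taken up to isomorphism.

(i) $V\mapsto V^{\tI}$ is a bijection from the irreducible $\tG^{(e)}$-representations to the simple $\cH$-modules.

(ii) It is a bijection from the admissible irreducible $\tG^{(e)}$-representations to the simple $\cH$-modules.

(iii) $\tG^{(e)}$ has only finitely many admissible irreducible supersingular representations.

(iv) $F=\Qp$; or $e=1$ and $q\in\{p,4\}$; or $e=1$, $q=9$ and $\zeta(-1)=1$.

If these conditions hold, every irreducible representation is admissible. If they fail, there are pairwise non-isomorphic admissible irreducible supersingular representations indexed by $k^\times$.\end{satz}

\pf Proposition \ref{positive} says that (iv) implies (i). Simple modules are finite dimensional by (F2) and (F3), so (i) implies admissibility and (ii). Under (ii), an admissible supersingular $V$ is determined by $V^{\tI}$, which is one of the finitely many $M_W$. This gives (iii).

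Suppose that (iv) fails. We construct the family. As there are finitely many classes, Proposition \ref{cycle} applies as soon as there is a non-empty set of classes each of which is linked to a member of the set.

Assume first that $q\ge4p$, or that $q=9$ and $\zeta(-1)\ne1$. Unpaired weights exist: a twist of ${\rm Sym}^1k^2$, or for odd $p$ possibly of ${\rm Sym}^2k^2$, has central character $\zeta$. Let $W$ be unpaired. If $q\ge4p$, then $R(W)$ is multiplicity free with $3\le\dim R(W)<q$, by Lemma \ref{dimension}. At most two weights have dimension one, so $R(W)$ has an unpaired constituent. If $q=9$ and $\zeta(-1)\ne1$, all weights are unpaired and the same is true. By (L1), the unpaired classes form a set as required.

In the remaining cases $q\in\{p,4,9\}$, $e\ge2$ and $F\ne\Qp$. Every unpaired class is linked to some class by (L1). Either $p\in\fp^2$, which includes the case of equal characteristic, or $F/\Qp$ is unramified with $q\in\{4,9\}$. By Lemmas \ref{ramified} and \ref{unramified}, either the family exists already, or every paired class is linked to some class as well. In the latter case we take the set of all classes.\epf

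\begin{thebibliography}{GK0}

\bibitem[BEW]{BEW} C. Banks, M. Elder, G. Willis, Simple groups of automorphisms of trees determined by their actions on finite subtrees, J. Group Theory 18 (2015).

\bibitem[BL]{BL} L. Barthel, R. Livn\'e, Irreducible modular representations of ${\rm GL}_2$ of a local field, Duke Math. J. 75 (1994).

\bibitem[Br]{Br} C. Breuil, Sur quelques repr\'esentations modulaires et $p$-adiques de ${\rm GL}_2({\mathbb Q}_p)$ I, Compositio Math. 138 (2003).

\bibitem[BP]{BP} C. Breuil, V. Pa\v{s}k\=unas, Towards a modulo $p$ Langlands correspondence for ${\rm GL}_2$, Mem. Amer. Math. Soc. 216 (2012).

\bibitem[GLS]{GLS} E. Ghate, D. Le, M. Sheth, Non-admissible irreducible representations of $p$-adic ${\rm GL}_n$ in characteristic $p$, Represent. Theory 27 (2023).

\bibitem[GK0]{GK0} E. Grosse-Kl\"onne, $p$-torsion coefficient systems for ${\rm SL}_2({\mathbb Q}_p)$ and ${\rm GL}_2({\mathbb Q}_p)$, arXiv:1408.3367.

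\bibitem[GK]{GK} E. Grosse-Kl\"onne, Locally algebraic automorphisms of the ${\rm PGL}_2(F)$-tree and ${\mathfrak o}$-torsion representations, Bull. Soc. Math. France 143 (2015), 433--466. Cited with the numbering of arXiv:1507.05853.

\bibitem[He]{He} Y. Hendel, On the universal mod $p$ supersingular quotients for ${\rm GL}_2(F)$ over $\overline{\mathbb F}_p$ for a general $F/{\mathbb Q}_p$, arXiv:1506.08050.

\bibitem[Hu]{Hu} D. Huang, Non-admissible smooth irreducible representations of ${\rm GL}_2(F)$ for totally ramified extensions $F/{\mathbb Q}_p$, arXiv:2611.06056.

\bibitem[Ko]{Ko} J. Kohlhaase, Coefficient systems on the Bruhat-Tits building and pro-$p$ Iwahori-Hecke modules, arXiv:1802.10502.

\bibitem[LS]{LS} D. Le, M. Singh, On the existence of nonadmissible irreducible smooth representations of $p$-adic ${\rm GL}_n$, arXiv:2611.05552.

\bibitem[Pa]{Pa} V. Pa\v{s}k\=unas, Coefficient systems and supersingular representations of ${\rm GL}_2(F)$, M\'em. Soc. Math. Fr. 99 (2004).

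\bibitem[Sc]{Sc} M. Schein, On the universal supersingular mod $p$ representations of ${\rm GL}_2(F)$, J. Number Theory 141 (2014).

\bibitem[SS]{SS} P. Schneider, U. Stuhler, Representation theory and sheaves on the Bruhat-Tits building, Publ. Math. IH\'ES 85 (1997).

\bibitem[Sh]{Sh} M. Sheth, On irreducible supersingular representations of ${\rm GL}_2(F)$, arXiv:2210.07283.

\bibitem[Ti]{Ti} J. Tits, Sur le groupe des automorphismes d'un arbre, in: Essays on Topology and Related Topics, Springer, 1970.

\bibitem[Vi]{Vi} M.-F. Vign\'eras, Representations modulo $p$ of the $p$-adic group ${\rm GL}(2,F)$, Compositio Math. 140 (2004).

\end{thebibliography}

\end{document}
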